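\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dint}{\mathrm d}
\newcommand{\dKS}{\mathrm d_{\mathsf{KS}}}
\newcommand{\dTV}{\mathrm d_{\mathsf{TV}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exact Berry-Esseen rates for projections of $\ell_p^n$-balls]{Exact Berry-Esseen rates for random and fixed projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

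\begin{abstract}
We determine the order of the error in the central limit theorem for the Euclidean norm of a random $k$-dimensional projection of a random point of an $\ell_p^n$-ball. For every $p\in[1,\infty)\setminus\{2\}$ and every distribution of Barthe, Gu\'edon, Mendelson and Naor, with mixing variable $W$, the Kolmogorov-Smirnov and total variation distances to the limit are both of order
$k^{-1/2}+|k/n-\lambda|+\E\min\{1,\sqrt k\,W/n\}$.
This strengthens a bound of Johnston and Prochno and shows that it can be improved no further. We also prove an upper bound with an absolute constant for every fixed subspace. For the uniform distribution, every $1\le p\le\infty$ and every subspace, both distances are of order $\min\{1,(k(1-k/n+(1-2/p)^2))^{-1/2}\}$, up to absolute constants.
\end{abstract}

\maketitle

\section{Introduction and results}

Klartag's central limit theorem \cite{K} shows that typical low-dimensional marginals of an isotropic convex body are nearly Gaussian. For $\ell_p^n$-balls, the length of a projection has Gaussian fluctuations even when the dimension $k$ of the subspace is comparable to $n$. Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT} proved this for Haar distributed subspaces as $k\to\infty$, and gave a rate when $k/n^{2/3}\to\infty$. Johnston and Prochno \cite{JP} removed the growth condition. Their estimate, recalled in \eqref{JP} below, is the best one known to us. For deterministic subspaces, Kabluchko, Prochno and Th\"ale \cite[Theorem E]{KPT} obtained a limit theorem, without a rate, for coordinate subspaces of proportional dimension.

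The bound of \cite{JP} contains a logarithmic factor. The general theory of smooth statistics \cite{CS,PM} suggests that it is unnecessary. We remove it, and we answer three further questions: what the exact rate is for each of the distributions considered in \cite{APT,JP}, whether the subspace has to be random, and how the rate depends on $p$.

Our upper bounds use Stein kernels, in the manner of \cite{CPU,Ch}. For quadratic forms in independent variables, which include the case of the cube, Berry-Esseen bounds in terms of the operator and Hilbert-Schmidt norms are due to G\"otze and Tikhomirov \cite{GT}; see also \cite{PS}. In our problem the form is divided by a random norm. The main observation is that, because this norm is independent of the direction \cite{SZ}, the quotient still satisfies an exact Stein identity. The lower bounds come from the bias and the skewness of the norm of the projection.

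\subsection{The distributions on the $\ell_p^n$-balls}
Let $1\le p<\infty$. Let $Z=(Z_1,\dots,Z_n)$ have independent $p$-Gaussian coordinates, that is, coordinates with density proportional to $e^{-|z|^p/p}$. Let $W$ be independent of $Z$, with an arbitrary law $\W$ on $[0,\infty)$. Following \cite{BGMN}, we denote by $\P_{n,p,\W}$ the law of
\[
X_n=\frac{Z}{(\|Z\|_p^p+W)^{1/p}}
\]
on the unit ball $\B_p^n$. This is the cone measure if $W=0$, and the uniform distribution if $W$ is exponential with mean $p$. We write $M_p(r)=\E|Z_1|^r=p^{r/p}\Gamma(\frac{r+1}p)/\Gamma(\frac1p)$ and
\[
m=M_p(2),\qquad \kappa=\frac{M_p(4)}{m^2},\qquad \sigma^2=\frac{\kappa-1}{4}-\frac1p,\qquad \epsilon=1-\frac2p .
\]
The number $\sigma^2$ is called $\sigma^2(p,2)$ in \cite{JP}. For a subspace $E\subset\R^n$ of dimension $k\in\{1,\dots,n\}$, with orthogonal projection $P=P_E$, we study
\[
Y_n=\frac{n^{1/p}}{\sqrt m}\,\|P_EX_n\|_2-\sqrt k .
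\]
We put $\lambda_n=k/n$. The Kolmogorov-Smirnov and total variation distances are denoted by $\dKS\le\dTV$, and $G_v$ is a centered Gaussian variable with variance $v$.

\subsection{An upper bound for fixed and random subspaces}
Define
\[
v_E=\frac12+\frac{\kappa-3}{4k}\sum_{i=1}^nP_{ii}^2-\frac{\lambda_n}{p},
\qquad
v(\lambda)=\lambda\sigma^2+\frac{1-\lambda}2 .
\]
We consider two settings.
\begin{itemize}
\item[(F)] $E$ is any fixed subspace of dimension $k$, and $v=v_E$.
\item[(H)] $E$ is Haar distributed on the Grassmannian and independent of $X_n$, and $v=v(\lambda_n)$.
\end{itemize}
In both, $v$ is comparable to $1-\lambda_n+\epsilon^2$ up to absolute constants; see \eqref{vsize}. The degenerate case $p=2$, $k=n$, in which $v=0$, is excluded throughout.

\begin{thmalpha}\label{thmA}
There is an absolute constant $C$ such that, in both settings (F) and (H), for all $1\le p<\infty$, all $1\le k\le n$ and all $\W$,
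\[
\dTV(Y_n,G_v)\le C\Big(\frac1{\sqrt{kv}}+\E\min\Big\{1,\frac{\sqrt k\,W}{pn\sqrt v}\Big\}\Big).
\]
\end{thmalpha}

For coordinate subspaces $v_E=\frac{\kappa-1}4-\frac{\lambda_n}p$, in agreement with the variance found in \cite{KPT}.

\subsection{The exact rate for random projections}
In setting (H), let $p\ne2$, $k\to\infty$ and $\lambda_n\to\lambda$. Theorem A of \cite{JP} states that
\begin{equation}\label{JP}
\dKS(Y_n,G_{v(\lambda)})\le C_p\max\Big\{\frac{\log k}{\sqrt k},\ |\lambda_n-\lambda|,\ \P\Big[W>c_p\frac{n\log k}{k}\Big]\Big\}.
\end{equation}
The next theorem replaces this by a two-sided estimate.

\begin{thmalpha}\label{thmB}
Let $1\le p<\infty$ and $p\neq2$. There are $c_p,C_p\in(0,\infty)$, depending only on $p$, such that in setting (H), for all $1\le k\le n$, all $\lambda\in[0,1]$ and all $\W$,
\[
c_p\,\mathcal R\le\dKS(Y_n,G_{v(\lambda)})\le\dTV(Y_n,G_{v(\lambda)})\le C_p\,\mathcal R,
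\]
where
\[
\mathcal R=\frac1{\sqrt k}+|\lambda_n-\lambda|+\E\min\Big\{1,\frac{\sqrt k\,W}{n}\Big\}.
\]
\end{thmalpha}

\begin{rmk}\rm
The last term of $\mathcal R$ is at most $k^{-1/2}\log k+\P[W>n\log k/k]$, so Theorem \ref{thmB} implies \eqref{JP}. For a fixed $\W$ with finite mean, the rate is $k^{-1/2}+|\lambda_n-\lambda|$. For heavy tails the gain is larger. If $\P[W>x]=x^{-a}$ for $x\ge1$, with $0<a<1$, and $k=n$, $\lambda=1$, then \eqref{JP} gives $(\log n)^{-a}$, whereas the true order is $n^{-a/2}$.
\end{rmk}

\subsection{The uniform distribution}
For the uniform distribution the rate is exact for each individual subspace, uniformly in $p$. When $p=\infty$ we put $1/p=0$, $m=1/3$ and $\kappa=9/5$.

\begin{thmalpha}\label{thmC}
There are absolute constants $c,C\in(0,\infty)$ with the following property. Let $1\le p\le\infty$ and let $X_n$ be uniformly distributed on $\B_p^n$. In both settings (F) and (H), for all $1\le k\le n$,
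\[
\frac{c}{\sqrt{1+\mathfrak n}}\le\dKS(Y_n,G_v)\le\dTV(Y_n,G_v)\le\frac{C}{\sqrt{1+\mathfrak n}},
\qquad \mathfrak n=k\Big(1-\frac kn+\Big(1-\frac2p\Big)^2\Big).
\]
\end{thmalpha}

Thus the central limit theorem holds along a sequence of parameters and subspaces if and only if $\mathfrak n\to\infty$. The position of the subspace affects the variance but not the order of the error. For fixed subspaces and general $\W$ we claim only the upper bound of Theorem \ref{thmA}.

\subsection{Overview}
Section \ref{sec:prelim} collects estimates for $p$-Gaussian variables that are uniform in $p$. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. In Section \ref{sec:B} only, these constants may depend on $p$. We put $t=1/p$ and $z^*=\operatorname{sgn}(z)|z|^{p-1}$, the latter coordinatewise for vectors. The letter $g$ denotes a standard Gaussian variable independent of everything else, and $\Phi$ is its distribution function. For $\psi=\Gamma'/\Gamma$ and $x>0$ we use the classical bounds
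\begin{equation}\label{digamma}
\log x-1/x\le\psi(x)\le\log x,\qquad \psi(x+1)\ge\log(x+1/2),
\end{equation}
and for $|y|<x$ the product formula
\begin{equation}\label{product}
\frac{\Gamma(x+y)\Gamma(x-y)}{\Gamma(x)^2}=\prod_{j\ge0}\Big(1-\frac{y^2}{(x+j)^2}\Big)^{-1}.
\end{equation}

\subsection{The $p$-Gaussian distribution}
For fixed $r\ge0$, the moment $M_p(r)$ extends to a smooth positive function of $t\in[0,1]$. In particular it is bounded above and below uniformly in $p$, and $|m-1|\lesssim|\epsilon|$. Also $M_p(r+p)=(r+1)M_p(r)$.

\begin{lemma}\label{lem:sigma}
We have $\kappa\ge9/5$, $\epsilon^2/16\le\sigma^2\lesssim\epsilon^2$ and $\sigma^2\le1/3$. If $p>2$, then $\sigma^2\le\epsilon/5$.
\end{lemma}

\begin{proof}
Since $\kappa=\Gamma(t)\Gamma(5t)/\Gamma(3t)^2$, formula \eqref{product} and Gauss's summation of ${}_2F_1(-2t,-2t;t;1)$ give
\[
\kappa=\frac95\prod_{j\ge1}\Big(1+\frac{4t^2}{(j+t)(j+5t)}\Big),
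\qquad
\sigma^2=t^2\epsilon^2\sum_{j\ge2}\frac{(2-2t)_{j-2}^2}{(t)_j\,j!},
\]
where $(x)_j$ is the rising factorial. Hence $\kappa\ge9/5$ and $\sigma^2\ge\max\{\frac15-t,\frac{t\epsilon^2}{2(1+t)}\}$. The first entry is at least $\epsilon^2/16$ for $t\le1/7$, and the second for $t\ge1/7$. As a smooth non-negative function of $t\in[0,1]$ vanishing at $1/2$, $\sigma^2$ is $O(\epsilon^2)$.

If $t\ge1/2$, then $(2-2t)_{j-2}\le(j-2)!$ and $(t)_j\ge t(1+t)(j-1)!$. Therefore $\sigma^2\le\frac12\sum_{j\ge2}\frac1{(j-1)^2j}<\frac13$.

If $t<1/2$, put $a=t+\frac43t(1+t)$. Then $3t(j+1+a)\le(1+t)(j+5t)$ for all $j\ge1$. Indeed, for $j=1$ this reads $2t^2+4t^3\le1$, and $3t\le1+t$. Consequently
\[
\kappa\le\frac95\prod_{j\ge1}\Big(1+\frac{a-t}{(j+t)(j+1+a)}\Big)=\frac95\cdot\frac{1+a}{1+t}=\frac95+\frac{12}5t,
\]
as the product telescopes. This is the bound $\sigma^2\le\epsilon/5$.
\end{proof}

For $f$ of polynomial growth with $\E f(Z_1)=0$, let $\mathcal If(z)=e^{|z|^p/p}\int_z^\infty f(y)e^{-|y|^p/p}\,\dint y$. Integration by parts gives
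\begin{equation}\label{ibp}
\E[f(Z_1)\phi(Z_1)]=\E[\mathcal If(Z_1)\phi'(Z_1)]
\end{equation}
for locally Lipschitz $\phi$ with $\phi'$ of polynomial growth. The operator $\mathcal I$ maps $|y|^p-1$ to $z$. Let $\tau$ and $\eta$ be the images of $y$ and $y^2-m$. Then $\tau$ is even, $\eta$ is odd and $\E\tau(Z_1)=m$.

\begin{lemma}\label{lem:tau}
Let $w(z)=(1-|z|)_++p^{-1/2}$. Then
\[
|\tau(z)|+|\eta(z)|+|z|/p\lesssim w(z)(1+|z|)^2,\qquad
\big\||Z_1|^{p-1}w(Z_1)(1+|Z_1|)^2\big\|_{L^2}\lesssim1 .
\]
\end{lemma}

\begin{proof}
By parity it suffices to bound $I(z)=\int_z^\infty(1+y)^2e^{-(y^p-z^p)/p}\,\dint y$ for $z\ge0$. For $z\ge1$ and $x\ge0$ we have $((z+x)^p-z^p)/p\ge((1+x)^p-1)/p$. This is at least $x$, and at least $x+(p-1)x^2/2$ when $p\ge2$. Hence $I(z)\lesssim p^{-1/2}(1+z)^2$. For $z\le1$ we have $I(z)\le4(1-z)+I(1)$. The second assertion follows from $M_p(2p+2)=3(p+3)m\lesssim p$.
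\end{proof}

\subsection{The probabilistic representation}
Put
\[
S=\|Z\|_p^p,\qquad s=\frac Sn,\qquad\varrho=s^{1/p},\qquad\beta=\E\varrho^2,\qquad R=\Big(\frac S{S+W}\Big)^{1/p},\qquad\theta_i=\frac{|Z_i|}{\varrho}.
\]
The variable $S/p$ is gamma distributed with shape $n/p$, and it is independent of $Z/\varrho$ \cite{SZ}. Thus $\E s=1$, $\Var\,s=p/n$, and
\[
\E\varrho^b=(n/p)^{-b/p}\,\Gamma\big(\tfrac{n+b}p\big)/\Gamma\big(\tfrac np\big),\qquad b>-n.
\]

\begin{lemma}\label{lem:radial}
\begin{enumerate}
\item[(i)] If $b\ge-n/2$, then $|\log\E\varrho^b|\lesssim(1+b^2)/n$.
\item[(ii)] If $\phi\ge0$ is positively homogeneous of degree $b\ge0$, then $\E[\theta_i^p\phi(Z)]\le\E[|Z_i|^p\phi(Z)]$.
\item[(iii)] We have $\log(1/R)\le2W/(pn)+\Xi$, where $\Xi\ge0$ and $\E\,\Xi\le4/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{digamma}, the derivative of $\log\E\varrho^b$ in $b$ has modulus at most $(n+b)^{-1}+|\log(1+b/n)|$. This gives (i). By independence, the right side of (ii) equals the left side times $\E\varrho^{p+b}/\E\varrho^b=1+b/n$.

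For (iii), note that $p\log(1/R)=\log(1+W/(ns))$. This is at most $2W/n$ if $s\ge1/2$. Otherwise it is at most $W/n+\log(1/s)\le W/n+4(s-1-\log s)$. Take $\Xi=4(s-1-\log s)/p$ and use $\E(s-1-\log s)=\log(n/p)-\psi(n/p)\le p/n$.
\end{proof}

\subsection{Stein's bound}
We use the following standard fact.

\begin{lemma}\label{lem:stein}
Suppose that $\E[\xi f(\xi)]=\E[\mathcal Tf'(\xi)]+\E[\mathcal Uf(\xi)]$ for all bounded $C^1$ functions $f$ with bounded derivative. Then $\dTV(\xi,g)\le2\E|\mathcal T-1|+2\E|\mathcal U|$.
\end{lemma}

Indeed, for continuous $h:\R\to[0,1]$ the equation $f'(x)-xf(x)=h(x)-\E h(g)$ has a solution with $|f|,|f'|\le2$ \cite[Lemma 2.4]{CGS}. Gaussian integration by parts now gives, for $a\in\R$ and $r,\alpha>0$,
\begin{equation}\label{gauss}
\dTV(a+rg,g)\lesssim\min\{1,|a|+|r-1|\},\qquad\dTV(g+\alpha g^2/2,g)\lesssim\alpha .
\end{equation}
For the second bound take $\mathcal T=1+\alpha g$ and $\mathcal U=\alpha g^2/2$.

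\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{The set up}
The number $d=k^{-1}\sum_iP_{ii}^2$ lies in $[\lambda_n,1]$, and
\[
v_E=\frac{1-d}2+\frac{\kappa-1}4(d-\lambda_n)+\lambda_n\sigma^2 .
\]
Setting $d=\lambda_n$ gives $v(\lambda_n)$. By Lemma \ref{lem:sigma},
\begin{equation}\label{vsize}
v_E\asymp v(\lambda_n)\asymp1-\lambda_n+\epsilon^2 .
\end{equation}
Put $N=kv$, so that $N\asymp\mathfrak n\lesssim k$. Define
\[
T=\frac{\|PZ\|_2^2}{m},\qquad U=\frac T{\varrho^2},\qquad F=\beta U-k,\qquad\widehat F=\frac F{2\sqrt N}.
\]
Then $Y_n+\sqrt k=R\sqrt U$. Since $U$ depends only on $Z/\varrho$ and $E$, it is independent of $(S,W)$. The main step is the following.

\begin{proposition}\label{prop:kernel}
In both settings, $\E\widehat F=0$ and $\E\widehat F^2\lesssim1$. If $n\ge24$ and $N\ge1$, there is a random variable $\mathcal T$ with $\E|\mathcal T-1|\lesssim N^{-1/2}$ such that
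\[
\E[\widehat Ff(\widehat F)]=\E[\mathcal Tf'(\widehat F)]
\]
for all bounded $C^1$ functions $f$ with bounded derivative.
\end{proposition}

We condition on $E$ until the last paragraph of Section \ref{sec:norm}.

\subsection{An exact Stein identity}
Let $L=T-k-\frac{2k}p(s-1)$. We have
\[
\Var\,T=2k+(\kappa-3)\sum_iP_{ii}^2,\qquad\Cov(T,S)=2k,\qquad\Var\,S=np,
\]
so $\E L=0$ and $\E L^2=4kv_E$. Since $T=\varrho^2U$ and $\varrho$ is independent of $Z/\varrho$,
\begin{equation}\label{cond}
\E[L\mid Z/\varrho]=F .
\end{equation}
This proves the first two assertions of the proposition. From now on let $n\ge24$ and $N\ge1$.

Let $B=(b_{ij})$ be the matrix $P/m$ with its diagonal replaced by zero, and let $H=BZ$. Then $H_i$ is independent of $Z_i$, and
\[
L=\sum_iZ_iH_i+\sum_i\ell_i(Z_i),\qquad \ell_i(z)=\frac{P_{ii}}m(z^2-m)-\frac{2\lambda_n}p(|z|^p-1).
\]
Define a vector field $V$ by
\[
V_i=\tau(Z_i)H_i+\nu_i(Z_i),\qquad\nu_i(z)=\mathcal I\ell_i(z)=\frac{P_{ii}}m\eta(z)-\frac{2\lambda_n}pz .
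\]
Using \eqref{cond}, and then \eqref{ibp} in each coordinate, we obtain for $f$ as in the proposition
\begin{equation}\label{identity}
\E[Ff(F)]=\E[Lf(F)]=\E\big[\langle\nabla F,V\rangle f'(F)\big].
\end{equation}
All terms are integrable: $F$ is homogeneous of degree zero and locally Lipschitz off the origin, so $\|\nabla F\|_2\le C_{n,p}/\|Z\|_2$.

Put $\Lambda=\langle\nabla L,V\rangle$ and $D=\langle Z^*,V\rangle$. The same integration by parts gives $\E\Lambda=\E L^2=4kv_E$. Moreover $\nabla\varrho=\varrho Z^*/S$, $\nabla T=\nabla L+2\lambda_nZ^*$ and $T-\lambda_nS=L-k\epsilon(s-1)$. Hence
\begin{equation}\label{kernel}
\langle\nabla F,V\rangle=\beta\varrho^{-2}\Big(\Lambda-2\big(L-k\epsilon(s-1)\big)\frac DS\Big).
\end{equation}

\subsection{A bound for the variance of $\Lambda$}
Let $a_i=|P_{ii}-\lambda_n|+\lambda_n|\epsilon|$ and $q_i=\sum_jb_{ij}^2$. Since $\|P-\lambda_nI\|_{\mathrm{HS}}^2=k(1-\lambda_n)$, \eqref{vsize} yields
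\begin{equation}\label{matrix}
\sum_ia_i^2+\sum_iq_i\lesssim N,\qquad a_i+q_i+\|B\|_{\mathrm{op}}\lesssim1 .
\end{equation}
We have $\ell_i'(z)=\frac2m(P_{ii}-\lambda_n)z+2\lambda_n(z/m-z^*)$, and
\[
|z/m-z^*|\lesssim|\epsilon|(1+|z|^3+|z|^{p-1}).
\]
This follows from the mean value theorem in $p$ when $3/2\le p\le3$, and otherwise from $|\epsilon|\ge1/3$. Lemma \ref{lem:tau} therefore gives
\[
\|\tau(Z_1)\|_{L^2}+\|\nu_i(Z_1)\|_{L^2}\lesssim1,\qquad
\|(\ell_i'\tau)(Z_1)\|_{L^2}+\|(\ell_i'\nu_i)(Z_1)\|_{L^2}\lesssim a_i .
\]
The functions $u_i=2\nu_i+\ell_i'\tau$ are odd. Since $\partial_iL=2H_i+\ell_i'(Z_i)$,
\[
\Lambda=2\sum_i\tau(Z_i)H_i^2+\sum_{i\ne j}b_{ij}u_i(Z_i)Z_j+\sum_i(\ell_i'\nu_i)(Z_i).
\]
With $\bar\tau=\tau-m$, the first sum $\sum_i\tau(Z_i)H_i^2$ equals
\[
m\langle B^2Z,Z\rangle+m\sum_iq_i\bar\tau(Z_i)+\sum_{i\ne j}b_{ij}^2\bar\tau(Z_i)(Z_j^2-m)+\sum_{i,j,l\ \mathrm{distinct}}b_{ij}b_{il}\bar\tau(Z_i)Z_jZ_l .
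\]
Products of centered functions of distinct coordinates are orthogonal unless they involve the same set of coordinates. Applying this to each sum and using \eqref{matrix}, we get
\begin{equation}\label{varL}
\Var\,\Lambda\lesssim\|B^2\|_{\mathrm{HS}}^2+\sum_iq_i^2+\sum_iq_i+\sum_ia_i^2\lesssim N .
\end{equation}

\subsection{A bound for the normalization term}\label{sec:norm}
By Lemma \ref{lem:tau}, $|V_i|\lesssim w(Z_i)K_i$ with $K_i=(1+|Z_i|)^2(1+|H_i|)$. Also $|Z_i|^{p-1}/S=\theta_i^{p-1}/(n\varrho)$. The elementary inequalities
\[
(1-\varrho\theta)_+\le(1-\varrho)_++(1-\theta)_+,\qquad\theta^{p-1}(1-\theta)_+\le1/p,\qquad\theta^{p-1}\le1+\theta^p
\]
then give
\[
\frac{|D|}S\lesssim\frac{(1-\varrho)_++p^{-1/2}}{\varrho}\,\mathcal K,\qquad\mathcal K=\frac1n\sum_i(1+\theta_i^p)K_i .
\]
The weights $(1+\theta_i^p)/n$ sum to $2$. By Jensen's inequality and Lemma \ref{lem:radial}(ii),
\[
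\E\mathcal K^4\lesssim\max_i\E\big[(1+|Z_i|^p)(1+|Z_i|^{16}+H_i^8)\big]\lesssim1 .
\]
Here we used $M_p(p+16)=17M_p(16)$, the independence of $Z_i$ and $H_i$, and the bound $\E H_i^8\lesssim q_i^4$ from Khintchine's inequality.

Lemma \ref{lem:radial}(i) gives $\E\varrho^{-12}\lesssim1$, so $\|\varrho^{-3}\mathcal K\|_{L^2}\lesssim1$. It also gives
\[
\|\varrho-1\|_{L^2}+\|\beta\varrho^{-2}-1\|_{L^2}\lesssim n^{-1/2}.
\]
When $\varrho<1$ we have $|s-1|\le1$. Thus, by the Cauchy-Schwarz inequality,
\begin{align*}
\E\Big[\varrho^{-2}\big|L-k\epsilon(s-1)\big|\frac{|D|}S\Big]
&\lesssim\|L\|_{L^2}+k|\epsilon|\big(\|\varrho-1\|_{L^2}+p^{-1/2}\|s-1\|_{L^2}\big)\\
&\lesssim\sqrt N+\frac{k|\epsilon|}{\sqrt n}\lesssim\sqrt N .
\end{align*}
By \eqref{varL}, $\|\Lambda\|_{L^2}\lesssim N$, so $\E|(\beta\varrho^{-2}-1)\Lambda|\lesssim N/\sqrt n\lesssim\sqrt N$. Inserting these bounds and \eqref{varL} in \eqref{kernel} yields
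\[
\E\big|\langle\nabla F,V\rangle-4kv_E\big|\lesssim\sqrt N .
\]

With $\mathcal T=\langle\nabla F,V\rangle/(4N)$, this proves Proposition \ref{prop:kernel} in setting (F). In setting (H) we average over $E$. We have $kv_E-N=\frac{\kappa-3}4\sum_i(P_{ii}-\lambda_n)^2$, and each $P_{ii}$ has mean $\lambda_n$ and variance $2\lambda_n(1-\lambda_n)/(n+2)$. Hence $\E|kv_E-N|\lesssim1$, and the proposition follows in this setting too.\qed

\subsection{Conclusion of the proof}
Put $r=R/\sqrt\beta$ and $\alpha=\sqrt{v/k}$. Then $\alpha\lesssim\min\{1,N^{-1/2}\}$, and
\[
Y_n+\sqrt k=r\sqrt k\,(1+2\alpha\widehat F)^{1/2},
\]
with $r$ independent of $\widehat F$. Proposition \ref{prop:kernel}, Lemma \ref{lem:stein} and \eqref{gauss} give
\[
\dTV(\widehat F,g+\alpha g^2/2)\lesssim N^{-1/2}.
\]
If $n<24$ or $N<1$, this holds trivially because $N\lesssim1$. The map $x\mapsto(1+2\alpha x)_+^{1/2}$ sends $g+\alpha g^2/2$ to $|1+\alpha g|$, and $\P[1+\alpha g<0]\le\alpha$. Therefore
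\begin{equation}\label{mixture}
\dTV\big(Y_n,\ \sqrt k(r-1)+r\sqrt v\,g\big)\lesssim N^{-1/2}.
\end{equation}
Conditioning on $r$ and applying \eqref{gauss}, we obtain
\[
\dTV(Y_n,G_v)\lesssim N^{-1/2}+\E\min\{1,|r-1|/\alpha\}.
\]
By Lemma \ref{lem:radial}, $|r-1|\lesssim W/(pn)+\Xi+1/n$ with $\E\,\Xi\le4/n$. Since $1/(n\alpha)=\lambda_n/\sqrt N$, Theorem \ref{thmA} follows.\qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Here $p\ne2$ is fixed and constants may depend on it. Put
\[
G=G_{v(\lambda)},\qquad\Delta=\dKS(Y_n,G),\qquad\omega=\E\min\{1,\sqrt k\,W/n\}.
\]
By Lemma \ref{lem:sigma}, $v(\cdot)$ is affine, non-constant and bounded away from zero on $[0,1]$. The upper bound follows from Theorem \ref{thmA} and \eqref{gauss}.

\subsection{Reduction to the term $k^{-1/2}$}
By \eqref{mixture} and $\beta=1+O(1/n)$,
\[
\P[Y_n\le0]\ge\E\,\Phi\big((r^{-1}-1)/\alpha\big)-Ck^{-1/2}\ge\E\,\Phi\big(c\sqrt k(R^{-1}-1)\big)-C'k^{-1/2}.
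\]
Always $R^{-1}\ge1$. The event $\{S\le2n\}$ has probability at least $1/2$ and is independent of $W$, and on it $R^{-1}-1\gtrsim\min\{1,W/n\}$. Comparing with $\P[G\le0]=1/2$ gives $\omega\lesssim\Delta+k^{-1/2}$.

Comparing Gaussian distribution functions at the point $1$, and using Theorem \ref{thmA}, we also get
\[
|\lambda_n-\lambda|\lesssim\dKS(G_{v(\lambda_n)},G)\lesssim\Delta+k^{-1/2}+\omega .
\]
Altogether,
\begin{equation}\label{reduce}
\mathcal R\lesssim\Delta+k^{-1/2}.
\end{equation}
It remains to prove $\Delta\gtrsim k^{-1/2}$. The difficulty is that a suitable $W$ can cancel a positive bias, and that the skewness can vanish. We show that the two never happen together.

\subsection{Bias and skewness}
Let $\mu=M_p(6)/m^3$ and define
\begin{align*}
b(\lambda)&=\epsilon\lambda-v(\lambda),\\
\gamma(\lambda)&=\lambda^2\Big(\frac{\mu-3\kappa+2-3(\kappa-1)^2}8+\frac12+\frac1p\Big)-\frac12+3v(\lambda)^2 .
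\end{align*}

\begin{lemma}\label{lem:skew}
For every $\lambda\in[0,1]$, either $b(\lambda)<0$ or $\gamma(\lambda)<0$.
\end{lemma}

\begin{proof}
Suppose $b(\lambda)\ge0$. Then $p>2$, $\lambda>0$, and $z=1/\lambda-1$ satisfies $0\le z\le2(\epsilon-\sigma^2)$. We have
\[
\gamma(\lambda)/\lambda^2=\gamma(1)+z\big(z/4+3\sigma^2-1\big),
\]
and $z/4+3\sigma^2\le\epsilon/2+5\sigma^2/2\le1$ by Lemma \ref{lem:sigma}. So it suffices to show that $\gamma(1)<0$.

\emph{Step 1: a bound for $\mu$.} Put $h=2t=1-\epsilon\in(0,1)$ and $\Pi(x)=\Gamma(x+\epsilon)\Gamma(x-\epsilon)/\Gamma(x)^2$. By \eqref{product}, $\Pi$ is log-convex and $\Pi(x+1)=(1-\epsilon^2/x^2)\Pi(x)$. Since $5t+2=(3t+2)+h$,
\[
\frac{\Pi(5t+2)}{\Pi(3t+2)}\le\Big(1-\frac{\epsilon^2}{(3t+2)^2}\Big)^h\le1-\frac{4h(1-h)^2}{(4+3h)^2}.
\]
From $\mu/\kappa^2=\Gamma(7t)\Gamma(3t)/\Gamma(5t)^2$ and $\Gamma(x+1)=x\Gamma(x)$ we get
\[
\frac\mu{\kappa^3}=\frac{125(2+5h)^2(2+h)(4+h)}{189(2+3h)^3(4+3h)}\cdot\frac{\Pi(5t+2)}{\Pi(3t+2)} .
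\]
The polynomial identity
\begin{multline*}
7(19-4h)(2+3h)^3(4+3h)^3-125(2+5h)^2(2+h)(4+h)\big[(4+3h)^2-4h(1-h)^2\big]\\
=8(1-h)^3\big(512+1200h+972h^2+2172h^3+989h^4\big)
\end{multline*}
now shows that
\begin{equation}\label{mu}
27\mu\le(19-4h)\kappa^3=(15+4\epsilon)\kappa^3 .
\end{equation}

\emph{Step 2: the sign of $\gamma(1)$.} Put $x=4\sigma^2$. Then $\kappa=3-2\epsilon+x$, and $\epsilon^2/4\le x\le4\epsilon/5$ by Lemma \ref{lem:sigma}. Substitution gives $8\gamma(1)=\mu-Q(x)$, where
\[
Q(x)=15-26\epsilon+12\epsilon^2+3(5-4\epsilon)x+\tfrac32x^2 .
\]
By \eqref{mu}, it suffices that $\mathcal P(x)=27Q(x)-(15+4\epsilon)(3-2\epsilon+x)^3$ is positive on $[\epsilon^2/4,4\epsilon/5]$. It is concave there, since $\mathcal P''\le81-90$. At the endpoints,
\begin{align*}
\mathcal P(\epsilon^2/4)&=\epsilon^3\big(3+\tfrac{547}{32}\epsilon-\tfrac{69}8\epsilon^2+\tfrac{81}{64}\epsilon^3-\tfrac1{16}\epsilon^4\big),\\
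\mathcal P(4\epsilon/5)&=\tfrac{216}{125}\epsilon^2\big(15-15\epsilon+4\epsilon^2\big),
\end{align*}
and both values are positive for $0<\epsilon<1$.
\end{proof}

\subsection{Characteristic functions}
Let $\bar x$ be the average of $j$ independent copies of a positive variable with mean $1$, variance $s_2$, third central moment $s_3$, and all moments finite. Then, as $j\to\infty$, uniformly for bounded $y$,
\begin{equation}\label{mellin}
\E\,\bar x^{\,iy\sqrt j}=\exp\Big(-\frac{s_2y^2}2+\frac1{\sqrt j}\Big(-\frac{s_2}2iy+\frac{s_3-3s_2^2}6(iy)^3\Big)+O(1/j)\Big).
\end{equation}
To see this, put $\Sigma=\sqrt j(\bar x-1)$. Outside the event $\{\bar x<1/2\}$, of probability $O(1/j)$, we have $\sqrt j\log\bar x=\Sigma-\Sigma^2/(2\sqrt j)+O(|\Sigma|^3/j)$. Now use the expansions
\begin{align*}
\E e^{iy\Sigma}&=e^{-s_2y^2/2}\Big(1+\frac{s_3(iy)^3}{6\sqrt j}\Big)+O(1/j),\\
\E\,\Sigma^2e^{iy\Sigma}&=e^{-s_2y^2/2}\big(s_2+s_2^2(iy)^2\big)+O(j^{-1/2}).
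\end{align*}

Write $\xi=\sqrt k\log(1+Y_n/\sqrt k)=\xi_0-\zeta$, where
\[
\xi_0=\tfrac12\sqrt k\log(U/k),\qquad\zeta=\sqrt k\log(1/R)\ge0
\]
are independent. In setting (H), $\|PZ\|_2^2/\|Z\|_2^2$ is independent of $Z$. It has the law of $\chi_k^2/\chi_n^2$, where $\chi_k^2$ is a partial sum of $\chi_n^2$, and this ratio is independent of $\chi_n^2$. Also $\|Z\|_2/\varrho$ is independent of $\varrho$. Hence, with $z=iy\sqrt k/2$,
\[
\E e^{iy\xi_0}=\frac{\E\big(\|Z\|_2^2/(nm)\big)^z\ \E(\chi_k^2/k)^z}{\E s^{2z/p}\ \E(\chi_n^2/n)^z}.
\]
We apply \eqref{mellin} to the four factors. The pair $(s_2,s_3)$ equals $(\kappa-1,\mu-3\kappa+2)$ for $Z_1^2/m$, $(p,2p^2)$ for $|Z_1|^p$, and $(2,8)$ for $g^2$. With $v,b,\gamma$ evaluated at $\lambda_n$, the result is
\begin{equation}\label{cf1}
\E e^{iy\xi_0}=e^{-vy^2/2}\Big(1+\frac1{\sqrt k}\Big(\frac{b-v}2iy+\frac{\gamma-3v^2}6(iy)^3\Big)\Big)+O(1/k).
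\end{equation}
Similarly, $\xi_G=\sqrt k\log|1+G/\sqrt k|$ equals $G-G^2/(2\sqrt k)+O(|G|^3/k)$ on $\{|G|\le\sqrt k/2\}$. With $v$ now evaluated at $\lambda$,
\begin{equation}\label{cf2}
\E e^{iy\xi_G}=e^{-vy^2/2}\Big(1-\frac1{\sqrt k}\Big(\frac v2iy+\frac{v^2}2(iy)^3\Big)\Big)+O(1/k).
\end{equation}
Both expansions are uniform for bounded $y$. Note also that $\dKS(\xi,\xi_G)\le2\Delta$.

\subsection{Conclusion of the proof}
Suppose that $\sqrt k\,\Delta\to0$ along some sequence of quadruples $(n,k,\lambda,\W)$. Then $k\to\infty$, because $\Delta\ge\P[G<-\sqrt k]$. By \eqref{reduce}, $\sqrt k\,\omega$ and $\sqrt k|\lambda_n-\lambda|$ are bounded. Passing to a subsequence, we may assume that $\lambda_n\to\lambda_0$ and $\sqrt k(v(\lambda_n)-v(\lambda))\to\delta$.

Lemma \ref{lem:radial}(iii) shows that $\sqrt k\,\E\min\{1,\zeta\}$ is bounded. Hence $J(y)=\sqrt k(\E e^{-iy\zeta}-1)$ satisfies $|J(y)|\le C(1+|y|)$. By \eqref{cf1} and \eqref{cf2}, locally uniformly in $y$,
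\[
\sqrt k\,e^{v(\lambda_0)y^2/2}\big(\E e^{iy\xi}-\E e^{iy\xi_G}\big)=\Psi(y)+J(y)+o(1),
\]
where
\[
\Psi(y)=\frac{b(\lambda_0)}2iy-\frac\delta2y^2+\frac{\gamma(\lambda_0)}6(iy)^3 .
\]
For $\phi\in C_c^\infty(\R)$, the Fourier transform of $\phi(y)e^{v(\lambda_0)y^2/2}$ has bounded variation. So the integral of the left side against $\phi$ is $O(\sqrt k\,\Delta)$, and
\begin{equation}\label{weak}
\int_\R\phi(y)\big(\Psi(y)+J(y)\big)\,\dint y\longrightarrow0 .
\end{equation}
Since $\phi$ is arbitrary, $|\Psi(y)|\le C(1+|y|)$ for all $y$. This forces $\delta=\gamma(\lambda_0)=0$.

Now let $\phi_0$ be the convolution of a non-zero, non-negative, even function in $C_c^\infty(\R)$ with itself. Then $\widehat\phi_0(x)=\int\phi_0(y)e^{-ixy}\,\dint y\ge0$. Taking $\phi=-\phi_0'$ in \eqref{weak} and integrating by parts gives
\[
\frac{b(\lambda_0)}2\int_\R\phi_0(y)\,\dint y=\lim\sqrt k\,\E\big[\zeta\,\widehat\phi_0(\zeta)\big]\ge0 .
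\]
Thus $b(\lambda_0)\ge0$ and $\gamma(\lambda_0)=0$, contradicting Lemma \ref{lem:skew}. Therefore $\Delta\gtrsim k^{-1/2}$, and \eqref{reduce} completes the proof.\qed

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

\subsection{The set up}
Constants are absolute again. We may assume $p<\infty$. Indeed, for fixed $n$ the law of $n^{1/p}m^{-1/2}X_n$ converges in total variation as $p\to\infty$, and $v$ converges to a positive limit, so the case of the cube follows.

Since $\E W=p$, the second term in Theorem \ref{thmA} is at most $\lambda_n/\sqrt N$. As $N\asymp\mathfrak n$, this gives the upper bound.

For the lower bound, apply the map $y\mapsto((y+\sqrt k)^2-k)/(2\sqrt N)$ to $Y_n$ and to $G_v=\sqrt v\,g$. The images are
\[
\widetilde Y=\widehat F+(r^2-1)\frac{k+F}{2\sqrt N},\qquad\widetilde G=g+\frac\alpha2g^2 .
\]
Now $R^n$ is uniform on $[0,1]$, so $\|r^2-1\|_{L^2}\lesssim1/n$. Also $\|k+F\|_{L^2}\lesssim k$. By independence,
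\begin{equation}\label{close}
\|\widetilde Y-\widehat F\|_{L^2}+\|\widetilde G-g\|_{L^2}\lesssim N^{-1/2}.
\end{equation}

\subsection{A bound for the difference of the means}
Since $\E R^2=n/(n+2)$, the monotonicity of $\psi$ and \eqref{digamma} give
\[
\E r^2=\frac{(nt)^{2t}\,\Gamma(1+nt)}{\Gamma(1+nt+2t)}\le\Big(1+\frac p{2n}\Big)^{-2/p}.
\]
Thus $1-\E r^2\ge0$ for all $p$, and $1-\E r^2\gtrsim1/n$ for $p\le3$. By \eqref{vsize}, $v\gtrsim1$ for $p\ge3$, while $v+\lambda_n\gtrsim1$ for all $p$. Hence there is an absolute constant $c_0>0$ with
\begin{equation}\label{means}
\E\widetilde G-\E\widetilde Y=\frac{v+k(1-\E r^2)}{2\sqrt N}\ge\frac{c_0}{\sqrt N}.
\end{equation}

\subsection{Conclusion of the proof}
For $K\ge1$ let $f(x)=e^{-x^2/K^2}$ and $h(x)=xf(x)-f'(x)$. Then $\E h(g)=0$, and
\[
|f'(x)|\lesssim\frac1K,\qquad|h'(x)-1|\lesssim\frac{1+|x|}K,\qquad|h(x)-x|\lesssim\frac{1+x^2}K,\qquad\int_\R|h'|\lesssim K .
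\]
We claim that $|\E h(\widehat F)|\lesssim1/(K\sqrt N)$. If $n\ge24$ and $N\ge1$, this follows from Proposition \ref{prop:kernel}, because $\E h(\widehat F)=\E[(\mathcal T-1)f'(\widehat F)]$. Otherwise $N\lesssim1$, and it follows from $\E\widehat F=0$, $\E\widehat F^2\lesssim1$ and the bound on $h(x)-x$.

The bound on $h'-1$ gives $|h(x+y)-h(x)-y|\lesssim|y|(1+|x|+|y|)/K$. Together with \eqref{close} and the claim, this yields
\[
|\E h(\widetilde Y)-\E\widetilde Y|+|\E h(\widetilde G)-\E\widetilde G|\lesssim\frac{1+N^{-1/2}}{K\sqrt N}.
\]
Take $K=K_0(1+N^{-1/2})$ with $K_0$ a sufficiently large absolute constant. Then \eqref{means} gives $\E h(\widetilde G)-\E h(\widetilde Y)\ge c_0/(2\sqrt N)$.

The function $y\mapsto h\big(((y+\sqrt k)^2-k)/(2\sqrt N)\big)$ has total variation at most $2\int|h'|\lesssim K$. Therefore $K\,\dKS(Y_n,G_v)\gtrsim N^{-1/2}$, that is,
\[
\dKS(Y_n,G_v)\gtrsim\frac1{1+\sqrt N}.
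\]
Since $N\asymp\mathfrak n$, Theorem \ref{thmC} is proved.\qed

\begin{thebibliography}{99}

\bibitem{APT} D. Alonso-Guti\'errez, J. Prochno and C. Th\"ale, Gaussian fluctuations for high-dimensional random projections of $\ell_p^n$-balls, \emph{Bernoulli} 25 (2019), 3139--3174.

\bibitem{BGMN} F. Barthe, O. Gu\'edon, S. Mendelson and A. Naor, A probabilistic approach to the geometry of the $\ell_p^n$-ball, \emph{Ann. Probab.} 33 (2005), 480--513.

\bibitem{CPU} T. Cacoullos, V. Papathanasiou and S. A. Utev, Variational inequalities with examples and an application to the central limit theorem, \emph{Ann. Probab.} 22 (1994), 1607--1618.

\bibitem{Ch} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009), 1--40.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

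\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, Normal approximation for nonlinear statistics using a concentration inequality approach, \emph{Bernoulli} 13 (2007), 581--599.

\bibitem{GT} F. G\"otze and A. Tikhomirov, Asymptotic distribution of quadratic forms and applications, \emph{J. Theoret. Probab.} 15 (2002), 423--475.

\bibitem{JP} S. Johnston and J. Prochno, Berry-Esseen bounds for random projections of $\ell_p^n$-balls, arXiv:1911.00695.

\bibitem{KPT} Z. Kabluchko, J. Prochno and C. Th\"ale, High-dimensional limit theorems for random vectors in $\ell_p^n$-balls. II, arXiv:1906.03599.

\bibitem{K} B. Klartag, A central limit theorem for convex sets, \emph{Invent. Math.} 168 (2007), 91--131.

\bibitem{PM} I. Pinelis and R. Molzon, Optimal-order bounds on the rate of convergence to normality in the multivariate delta method, \emph{Electron. J. Stat.} 10 (2016), 1001--1063.

\bibitem{PS} N. Privault and G. Serafin, Berry-Esseen bounds for functionals of independent random variables, arXiv:2010.04387.

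\bibitem{SZ} G. Schechtman and J. Zinn, On the volume of the intersection of two $L_p^n$ balls, \emph{Proc. Amer. Math. Soc.} 110 (1990), 217--224.

\end{thebibliography}

\end{document}
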